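\documentclass[a4paper,12pt]{article}

\usepackage{amsthm,amsmath,amssymb}

\title{Translation hyperovals and Boolean functions\\ with bounded Fourier folding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\Sp}{\mathcal{S}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\maketitle

\begin{abstract}
Two ovals of one translation hyperoval are used to construct Boolean functions of arbitrarily large Fourier
sparsity whose Fourier support $\Sp$ satisfies $|\Sp\cap(\Sp+\gamma)|\le 16$ for all $\gamma\ne0$.
The best previous bound was $O(|\Sp|^{1/2})$.
\end{abstract}

\section{Introduction}

The log-rank conjecture was posed by Lov\'asz and Saks \cite{LS}. For XOR functions it is equivalent \cite{HHL}
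to the statement that every Boolean function $f$ has a parity decision tree of depth polylogarithmic in its
Fourier sparsity $s=|\Sp|$, where $\Sp$ is the Fourier support of $f$. A query of a parity $\gamma$ merges the
elements of $\Sp$ that differ by $\gamma$. The most that a single query can achieve is therefore governed by the
\emph{maximum folding}
$$\mu(f)=\max_{\gamma\ne0}|\Sp\cap(\Sp+\gamma)|.$$

Montanaro and Osborne \cite{MO} conjectured that $\mu(f)$ is always a constant fraction of $s$. The weaker bound
$\mu(f)\ge s/\mathrm{polylog}(s)$, considered in \cite{TWXZ}, would still imply the log-rank conjecture for XOR
functions. Mande and Sanyal \cite{MS} discussed the hypothesis that $\mu(f)\ge s^{\ell}$ for a fixed $\ell>0$,
and conjectured that a constant fraction of all pairs in $\Sp$ fold with $\ell=1/2-o(1)$. They proved that
$\mu(f)\ge6$ whenever $s>4$.

Hatami, Hosseini, Lovett and Ostuni \cite{HHLO} constructed functions with $\mu(f)=O(s^{5/6})$. With a second
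family they disproved the conjecture of Mande and Sanyal; in that family typical directions fold few pairs, but
some directions fold very many. Recently Tarannikov \cite{Tar} used spreads to obtain $\mu(f)=O(s^{1/2})$. To our
knowledge, the least possible value of $\mu(f)$ was thus known only to lie between $6$ and $O(s^{1/2})$.

In this paper we determine its order of magnitude. We show that for every $k\ge2$ there is a Boolean function in
$4k-2$ variables with
$$s=4^k \qquad\text{and}\qquad \mu(f)\le16 .$$
Hence there is no lower bound of the form $s^\ell$ with $\ell>0$, nor any lower bound that tends to infinity,
and the bound of Mande and Sanyal is best possible up to a factor $8/3$. We also show that the adaptive greedy
strategy, which always queries a direction of maximum folding of the current restriction, may need depth
$\sqrt{s}/8$ when depth $\log_2 s$ is enough.

The functions in \cite{HHLO,Tar} are assembled from indicators of affine subspaces, and the annihilators of these
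subspaces produce large folding. Our Fourier supports are made of ovals instead. Carlet and Mesnager \cite{CM}
attached a Niho bent function to every o-polynomial. Abdukhalikov \cite{Ab} worked out how one hyperoval yields
several inequivalent Niho bent functions as the nucleus moves over its points; an irregular translation hyperoval
yields three. Our construction can be described in terms of such a change of nucleus. For a suitable translation hyperoval, the Walsh
transform of the o-polynomial belonging to one nucleus is supported exactly on the support of the Niho bent
function belonging to another. An elation of the second oval interchanges this support with its complement on an
affine hyperplane, and so two copies of the Walsh transform fit together into a function with values $\pm1$.

Two further ingredients are classical. Walsh transforms of quadratic power functions go back to Gold \cite{Gold},
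and two near-bent functions with complementary Walsh supports are known to concatenate to a bent function
\cite{CC,LM}. We prove what we need of both, so the proof of the main result is self-contained.

Section \ref{prelim} fixes the notation. In Section \ref{ovals} we relate folding to affine spaces of bent
functions and obtain such a space from a translation hyperoval. Section \ref{folding} contains the main result,
Theorem \ref{thm:main}, followed by its consequences for parity decision trees and the example for the greedy
strategy.

\section{Preliminaries and notation}
\label{prelim}

\subsection{Fourier support and bent functions}

Let $V$ be a finite vector space over $\Ft$ with a nondegenerate scalar product $u\cdot x$. A Boolean function
$f:V\to\Ft$ has a unique expansion
$$(-1)^{f(x)}=\sum_{u\in V}\hat f(u)(-1)^{u\cdot x}.$$
Its \emph{Fourier support} is $\Sp_f=\{u : \hat f(u)\neq0\}$ and its \emph{sparsity} is $s=|\Sp_f|$. It is
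\emph{plateaued} if $|\hat f(u)|$ is constant on $\Sp_f$. We put
$$\mu(f)=\max_{\gamma\ne0}|\Sp_f\cap(\Sp_f+\gamma)|.$$
This is twice the largest number of unordered pairs in $\Sp_f$ with a common sum. Squaring the expansion gives
\begin{equation}
\label{square}
\sum_{u\in V}\hat f(u)\hat f(u+\gamma)=0\qquad(\gamma\ne0).
\end{equation}

If $\dim V=2k$, then $f$ is \emph{bent} when there is a Boolean function $\tilde f$, its \emph{dual}, such that
$$\sum_{x\in V}(-1)^{f(x)+a\cdot x}=2^k(-1)^{\tilde f(a)}\qquad\text{for all } a\in V.$$
The \emph{differential uniformity} $\delta(P)$ of a map $P$ between binary vector spaces is the largest number of
solutions $x$ of an equation $P(x+z)+P(x)=p$ with $z\ne0$.

A \emph{parity decision tree} for $f$ queries a value $\gamma\cdot x$ at each internal node and outputs $f(x)$ at
each leaf.

\subsection{The field and the automorphism $\sigma$}

Throughout, $k\ge2$, $m=2k-1$, $q=2^m$, $F=\mathbb{F}_q$ and $\sigma=2^k$. Thus $\sigma^2=2q$ as integers, and
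$x^{\sigma^2}=x^2$ for $x\in F$. Modulo $q-1$ we have
\begin{equation}
\label{exponents}
(\sigma+1)(\sigma-1)\equiv1,\qquad(\sigma+2)(\sigma-1)\equiv\sigma .
\end{equation}
In particular $x\mapsto x^{\sigma-1}$ and $x\mapsto x^{\sigma+2}$ permute $F$. If $w^\sigma=w$, then
$w^2=w^{\sigma^2}=w$. Hence the fixed field of $x\mapsto x^\sigma$ is $\Ft$.

Let $tr$ be the trace from $F$ to $\Ft$, let $\psi(x)=(-1)^{tr(x)}$, and let $F_0$ be the kernel of $tr$. Since
$m$ is odd, $tr(1)=1$ and $F=F_0\oplus\Ft$. The two summands are orthogonal for the scalar product $tr(xy)$, which
is therefore nondegenerate on $F_0$. The projection onto $F_0$ is $\pi(x)=x+tr(x)$, and
$$tr(\beta\,\pi(x))=tr(\beta x)\qquad(\beta\in F_0,\ x\in F).$$

\subsection{Hyperovals and Niho bent functions}

A \emph{hyperoval} of $PG(2,q)$ consists of $q+2$ points with no three on a line. Deleting one of them leaves an
\emph{oval}, and the deleted point is its \emph{nucleus}. A permutation $h$ of $F$ with $h(0)=0$ and $h(1)=1$ is
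an \emph{o-polynomial} if
$$\mathcal D(h)=\{(t:h(t):1)\mid t\in F\}\cup\{(1:0:0),(0:1:0)\}$$
is a hyperoval. The oval in $\mathcal D(h)$ with nucleus $(0:1:0)$ corresponds to the \emph{Niho bent function}
on $F\times F$ given by $tr(b\,h(a/b))$ for $b\ne0$ and by $0$ for $b=0$; see \cite{Ab,CM}.

The o-polynomial $t^\sigma$ defines a \emph{translation hyperoval}. For $t=u^{1-\sigma}$, $u\neq0$, we obtain from
(\ref{exponents}) that
$$(t:t^{\sigma+2}:1)=(u^{1-\sigma}:u^{-\sigma}:1)=(u:1:u^\sigma).$$
Interchanging the last two coordinates therefore maps $\mathcal D(t^{\sigma+2})$ onto $\mathcal D(t^\sigma)$, and
it maps $(0:1:0)$ to $(0:0:1)$. So $t^\sigma$ and $t^{\sigma+2}$ describe one hyperoval with two choices of
nucleus. For $m\ge5$ they give the first and the third of the three classes in \cite[Section 4.2]{Ab}, with
$r=k-1$.

\section{Affine spaces of bent functions from two ovals}
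\label{ovals}

We begin with a way of turning a family of bent functions into one function with a prescribed Fourier support.

\begin{theorem}
\label{thm:graph}
Let $U$ and $Z$ be binary vector spaces with nondegenerate scalar products, $\dim U=2k$. Let $g:U\to\Ft$ and
$P:U\to Z$ be such that $g_\beta=g+\beta\cdot P$ is bent for every $\beta\in Z$. Define $f:U\times Z\to\Ft$ by
$f(a,\beta)=\tilde g_\beta(a)$. Then $f$ is plateaued,
$$\Sp_f=\{(x,P(x))\mid x\in U\},\qquad |\Sp_f|=4^k,\qquad \mu(f)=\delta(P).$$
\end{theorem}

\begin{proof}
By the definition of the dual,
$$(-1)^{f(a,\beta)}=\sum_{x\in U}2^{-k}(-1)^{g(x)}\,(-1)^{a\cdot x+\beta\cdot P(x)}.$$
The vectors $(x,P(x))$ are distinct, so this is the Fourier expansion of $f$. For $\gamma=(z,p)$, the number
$|\Sp_f\cap(\Sp_f+\gamma)|$ counts the solutions of $P(x+z)+P(x)=p$. If $z=0$ and $p\neq0$ there are none. Hence
$\mu(f)=\delta(P)$.
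\end{proof}

If all nonzero components $\beta\cdot P$ are bent, then $\dim Z\le k$ by Nyberg's bound \cite{Nyb}, and so
$\delta(P)\ge2^k$. A bounded $\delta(P)$ requires $\dim Z\geq 2k-O(1)$. We thus need an affine space of bent
functions whose dimension is about twice what a linear space of bent functions can have.

\begin{lemma}
\label{lem:roots}
\begin{enumerate}
\item The map $w\mapsto w^2+w^\sigma$ on $F$ is additive, with kernel $\Ft$ and image $F_0$.
\item Let $A,B,C\in F$ and $C\ne0$. Then the additive map $L(x)=Ax^2+Bx^\sigma+Cx$ has at most four zeros in $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We have $w^2+w^\sigma=(w^\sigma+w)^\sigma$, so the kernel is the fixed field $\Ft$. The image lies in $F_0$ and
has $q/2$ elements.

2. We may assume that $L(x_0)=0$ for some $x_0\ne0$. Put $A'=Ax_0^2$ and $C'=Cx_0\neq0$. Then $Bx_0^\sigma=A'+C'$,
and
$$L(x_0w)=A'(w^2+w^\sigma)+C'(w^\sigma+w)=A'v^\sigma+C'v,\qquad v=w^\sigma+w .$$
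A nonzero solution $v$ of $A'v^\sigma+C'v=0$ satisfies $A'v^{\sigma-1}=C'$, so there is at most one. Thus $v$ has
at most two values, and each of them comes from at most two values of $w$.
\end{proof}

Now consider the Walsh transform of the o-polynomial $t^{\sigma+2}$ and the Niho bent function of the o-polynomial
$t^\sigma$:
$$W(a,b)=\sum_{x\in F}\psi(bx^{\sigma+2}+ax),\qquad N(a,b)=tr\big(b\,(a/b)^\sigma\big)\qquad(b\ne0).$$

\begin{theorem}
\label{thm:support}
Let $a,b\in F$, $b\ne0$. Then $W(a,b)=\pm\sigma$ if $N(a,b)=1$, and $W(a,b)=0$ if $N(a,b)=0$.
\end{theorem}

\begin{proof}
We have
\begin{equation}
\label{difference}
(x+z)^{\sigma+2}+x^{\sigma+2}=z^{\sigma+2}+z^\sigma x^2+z^2x^\sigma .
\end{equation}
Therefore
$$W(a,b)^2=\sum_{z\in F}\psi(bz^{\sigma+2}+az)\sum_{x\in F}\psi\big(b(z^\sigma x^2+z^2x^\sigma)\big).$$
The term with $z=0$ equals $q$. For $z\ne0$ we substitute $x=zw$, and the inner sum becomes
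$$\sum_{w\in F}\psi\big(bz^{\sigma+2}(w^2+w^\sigma)\big).$$
By Lemma \ref{lem:roots} it equals $q$ if $bz^{\sigma+2}$ is orthogonal to $F_0$, and $0$ otherwise. Since
$F_0^\perp=\Ft$, the first case occurs only for the unique $z_0$ with $bz_0^{\sigma+2}=1$. As $\psi(1)=-1$, we get
$$W(a,b)^2=q\big(1-\psi(az_0)\big).$$
Raising $z_0^{\sigma+2}=b^{-1}$ to the power $\sigma-1$ and using (\ref{exponents}) gives $z_0^\sigma=b^{1-\sigma}$.
Hence
$$tr(az_0)=tr(a^\sigma z_0^\sigma)=tr(a^\sigma b^{1-\sigma})=N(a,b).$$
So $W(a,b)^2$ is $2q=\sigma^2$ if $N(a,b)=1$, and $0$ otherwise.
\end{proof}

The oval defined by $t^\sigma$ is invariant under an elation that acts as $t\mapsto t+1$, because
$(t+1)^\sigma=t^\sigma+1$. Its effect on the Niho bent function is to add a linear function:
\begin{equation}
\label{elation}
N(a+b,b)=N(a,b)+tr(b).
\end{equation}
Define $R:F\times\Ft\to F$ by
$$R(x,y)=x^{\sigma+2}+xy .$$
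On $F\times\Ft$, which has dimension $2k$, we use the scalar product $(a,c)\cdot(x,y)=tr(ax)+cy$.

\begin{theorem}
\label{thm:bent}
For every $b\in F$ with $tr(b)=1$, the function $Q_b(x,y)=tr(b\,R(x,y))$ is bent on $F\times\Ft$.
\end{theorem}

\begin{proof}
Separating $y=0$ from $y=1$, we find
\begin{equation}
\label{two-terms}
\sum_{x\in F,\ y\in\Ft}(-1)^{Q_b(x,y)+tr(ax)+cy}=W(a,b)+(-1)^cW(a+b,b).
\end{equation}
By (\ref{elation}), exactly one of $N(a,b)$ and $N(a+b,b)$ equals $1$. By Theorem \ref{thm:support}, one term on
the right of (\ref{two-terms}) is $0$ and the other is $\pm\sigma=\pm2^k$.
\end{proof}

\begin{remark}
The affine points of the Tits ovoid \cite{Tits} form the graph of $x^{\sigma+2}+xy+y^\sigma$ over $F\times F$.
Up to the constant $y^\sigma\in\Ft$, the graph of $R$ consists of its two plane sections $y=0$ and $y=1$.
\end{remark}

\section{Folding of the Fourier support}
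\label{folding}

\subsection{Functions with bounded folding}

Define a Boolean function $f_k$ on $F\times\Ft\times F_0$ by
\begin{equation}
\label{definition}
(-1)^{f_k(a,c,\beta)}=\frac{W(a,b)+(-1)^cW(a+b,b)}{\sigma},\qquad b=1+\beta .
\end{equation}
Since $tr(1+\beta)=1$, the right side is $\pm1$ by Theorem \ref{thm:bent} and (\ref{two-terms}).

\begin{theorem}
\label{thm:main}
For every $k\ge2$, the function $f_k$ is a plateaued Boolean function in $4k-2$ variables. Its Fourier support is
$$\Sp=\big\{\big(x,\,y,\,\pi(x^{\sigma+2}+xy)\big)\mid x\in F,\ y\in\Ft\big\},$$
its sparsity is $4^k$, and $|\Sp\cap(\Sp+\gamma)|\le16$ for every $\gamma\ne0$.
\end{theorem}

\begin{proof}
The number of variables is $m+1+(m-1)=4k-2$. Take $U=F\times\Ft$, $Z=F_0$, $g=tr\circ R$ and $P=\pi\circ R$.
For $\beta\in F_0$ we have
$$g+\beta\cdot P=tr(R)+tr(\beta R)=Q_{1+\beta},$$
which is bent by Theorem \ref{thm:bent}. By (\ref{two-terms}), $f_k$ is the function of Theorem \ref{thm:graph}.
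It remains to prove that $\delta(P)\le16$.

Fix a nonzero $(z,e)\in F\times\Ft$ and $p\in F_0$. The equation $P(x+z,y+e)+P(x,y)=p$ holds if and only if
$R(x+z,y+e)+R(x,y)=p+\varepsilon$ for some $\varepsilon\in\Ft$. By (\ref{difference}) the latter equation reads
\begin{equation}
\label{count}
z^\sigma x^2+z^2x^\sigma+ex=R(z,e)+p+zy+\varepsilon .
\end{equation}
There are four choices of $(y,\varepsilon)$. For each of them the right side of (\ref{count}) is a constant, while
the left side is additive in $x$.

If $e=0$, then $z\ne0$, and the left side equals $z^{\sigma+2}(w^2+w^\sigma)$ for $x=zw$. By the first part of
Lemma \ref{lem:roots} there are at most two solutions $x$. If $e=1$, there are at most four solutions $x$ by the
second part of that lemma. In both cases there are at most $16$ pairs $(x,y)$, as required.
\end{proof}

\begin{corollary}
\label{cor:order}
For $k\ge2$, the minimum of $\mu(f)$ over all Boolean functions of sparsity $4^k$ lies between $6$ and $16$.
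The minimum over plateaued functions lies between $8$ and $16$.
\end{corollary}

\begin{proof}
The upper bounds are given by Theorem \ref{thm:main}. Mande and Sanyal \cite{MS} proved that if $s>4$, then some
three distinct unordered pairs in $\Sp_f$ have the same sum. Thus $\mu(f)\ge6$. If $f$ is plateaued, all nonzero
terms of (\ref{square}) have the same absolute value, so the number of unordered pairs with a given sum is even.
Then some sum has at least four pairs, and $\mu(f)\ge8$.
\end{proof}

In particular, the Fourier support of $f_k$ contains no affine subspace of dimension $5$, and
$|\Sp+\Sp|>s(s-1)/16$. It is, up to a constant factor, as far from being additively structured as a set of size
$s$ can be.

\subsection{Restrictions and parity decision trees}

A small number of queries leaves the spectrum of $f_k$ almost intact.

\begin{corollary}
\label{cor:restrict}
Let $f'$ be the restriction of $f_k$ to an affine subspace of codimension $d$. Then
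$$|\Sp_{f'}|\ge4^k-16(2^d-1),\qquad \mu(f')\le16\cdot2^d .$$
\end{corollary}

\begin{proof}
Let $\Gamma$ be the space of the $2^d$ linear forms that are constant on the subspace. The characters of the
subspace are indexed by the cosets of $\Gamma$. A coset that misses $\Sp$ is not in $\Sp_{f'}$, and a coset that
meets $\Sp$ in exactly one element is in $\Sp_{f'}$. At most
$\sum_{0\ne\gamma\in\Gamma}|\Sp\cap(\Sp+\gamma)|\le16(2^d-1)$ elements of $\Sp$ share their coset with another
element. This gives the first inequality.

Let $\gamma\notin\Gamma$. If the cosets $C$ and $C+\gamma$ both belong to $\Sp_{f'}$, then $C$ contains an element
of $\Sp\cap(\Sp+\gamma')$ for some $\gamma'\in\gamma+\Gamma$. There are at most $16\cdot2^d$ such elements.
\end{proof}

The function $f_k$ is not a counterexample to the log-rank conjecture, since it has fewer than $2\log_2s$
variables. In fact no family with bounded folding can be one. We use the theorem of Alrabiah and Guruswami
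\cite[Theorem 1.1]{AG}: a binary linear code of length $s$ that is locally correctable with three queries from a
fraction $\eta$ of errors has dimension $O(\eta^{-2}\log^2s\,\log\log s)$. The triples in the next proof were
already used in \cite{MS}.

\begin{proposition}
\label{prop:dimension}
Let $f$ have sparsity $s>4$ and put $\mu=\mu(f)$. Then the span of $\Sp_f$ has dimension
$O(\mu^2\log^2s\,\log\log s)$, and $f$ has a parity decision tree of at most this depth.
\end{proposition}

\begin{proof}
Fix $u\in\Sp_f$, and consider the three-element subsets of $\Sp_f\setminus\{u\}$ with sum $u$. By (\ref{square}),
every $v\in\Sp_f\setminus\{u\}$ lies in at least one such triple, so there are at least $(s-1)/3$ triples. Every
$v$ lies in fewer than $\mu/2$ of them. Let $\mathcal M$ be a maximal family of pairwise disjoint triples. Its
union meets every triple, hence $3|\mathcal M|\mu/2\ge(s-1)/3$ and $|\mathcal M|\ge s/(9\mu)$.

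Consider the code consisting of the words $(u\cdot x)_{u\in\Sp_f}$. Its dimension is that of the span of $\Sp_f$.
To recover the coordinate $u$, add the three coordinates of a random triple from $\mathcal M$. With at most
$s/(27\mu)$ errors this fails with probability at most $1/3$. The quoted theorem now applies with
$\eta=1/(27\mu)$. Finally, the values of a basis of the span determine $f$.
\end{proof}

\subsection{The adaptive greedy strategy}

A bound on $\mu(f)$ does not by itself control a strategy that recomputes the folding after each query; compare
\cite{Tar} and Corollary \ref{cor:restrict}. Call a parity decision tree \emph{greedy} if at every node it queries
a direction of maximum folding of the current restriction. Ties may be broken in any way. The following example
uses addressing by affine subspaces, as in \cite{HHLO}, with the subspaces taken from a spread, as in \cite{Tar}.

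\begin{theorem}
\label{thm:greedy}
For every $k\ge2$ there is a Boolean function of sparsity $s=4q^2$ which has a parity decision tree of depth
$\log_2s$, while every path of every greedy tree has length at least $\sqrt s/8$.
\end{theorem}

\begin{proof}
The sets $H_t=\{(a,\beta)\mid a=t(1+\beta)\}$, $t\in F$, partition $F\times F_0$. The indicator of $H_t$ equals
$$\frac1q\sum_{x\in F}\psi(tx)\,\psi\big(ax+\beta\,\pi(tx)\big),$$
so its Fourier support is the subspace $U_t=\{(x,\pi(tx))\mid x\in F\}$ of order $q$. A nonzero vector $(x,p)$
lies in $U_t$ only if $x\ne0$ and $tx\in\{p,p+1\}$. Hence it lies in at most two of these subspaces. For $t\ne t'$
we have $|U_t\cap U_{t'}|=2$, since the intersection is given by $(t+t')x\in\Ft$.

Divide $F$ into $q/4$ blocks of four elements, and let $j(t)$ be the block containing $t$. Introduce a binary
variable $y_t$ for each $t\in F$, and two binary variables $v_j,w_j$ for each block $j$. Put
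$$f=y_t+v_{j(t)}w_{j(t)}\qquad\text{when }(a,\beta)\in H_t .$$
Write $e_t$ for the linear form $y_t$, and $E_j$ for the span of the linear forms $v_j,w_j$. Then
$$\Sp_f=\bigcup_{t\in F}\big(U_t+e_t+E_{j(t)}\big),$$
and the union is disjoint, so $s=4q^2$. Querying the $2m-1$ coordinates of $(a,\beta)$ and then three more
variables computes $f$ in depth $2m+2=\log_2s$.

Suppose that the queries made so far consist of one nonzero form from $E_j$ for each $j$ in a set $J$ of blocks,
and that $J$ does not contain all blocks. For $j\in J$ the pair $(v_j,w_j)$ is confined to a set of two points, on
which $v_jw_j$ is affine. So the restriction has Fourier support
$$\Sp'=\bigcup_{t\in F}\big(U_t+e_t+C_{j(t)}\big),$$
where $C_j=E_j$ for $j\notin J$, and $C_j$ is a single element for $j\in J$. Write a nonzero direction as
$\gamma=u+e+d$, where $u\in F\times F_0$, $e$ is a sum of forms $e_t$, and $d$ is a form in the variables
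$v_j,w_j$, taken modulo the earlier queries. Put $n(\gamma)=|\Sp'\cap(\Sp'+\gamma)|$. There are three cases.

1. If $e\ne0$, then $n(\gamma)=0$ unless $e=e_t+e_{t'}$ with $t\ne t'$. In that event
$n(\gamma)\le2\cdot|U_t\cap U_{t'}|\cdot4=16$.

2. If $e=0$ and $u\ne0$, then only the $t$ with $u\in U_t$ contribute. Hence $n(\gamma)\le2\cdot4q=8q$.

3. If $e=0$ and $u=0$, then $n(\gamma)=4\cdot4q=16q$ when $d\in E_j$ for some $j\notin J$, and $n(\gamma)=0$
otherwise.

Consequently a greedy tree next queries a nonzero form from some $E_j$ with $j\notin J$, and the same situation
arises with one more block in $J$. Starting from $J=\emptyset$, every path makes $q/4=\sqrt s/8$ queries of this
kind.
\end{proof}

A greedy tree only needs to query forms in the span of $\Sp_f$, and this span has dimension $O(\sqrt s\log s)$
by a theorem of Sanyal \cite{San}. So the exponent $1/2$ in Theorem \ref{thm:greedy} cannot be increased.

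\section{Conclusion}

We used two ovals of a translation hyperoval to obtain an affine space of dimension $2k-2$ consisting of bent
functions in $2k$ variables. The duals of these functions form one Boolean function of sparsity $4^k$ in which no
direction folds more than eight pairs. Thus the least possible maximum folding is bounded by an absolute constant.
We have not determined the best constant; for sparsity $4^k$ it lies between three and eight pairs. We also showed
that the adaptive greedy strategy can be exponentially worse than an optimal parity decision tree.

\end{document}
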